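# Geometry of Moishezon twistor spaces on $n\mathbb{CP}^2$: rational spectral curves and the branch divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The branch divisor of a twistor space of double solid type is known to have an equation of the form $h_1h_2h_3h_4=Q^2$. For the spaces of types II and III on $n\mathbb{CP}^2$, with $n\ge4$ arbitrary, we give closed formulas for all coefficients of this equation in terms of a real rational function of degree four or three. The parameters in the formulas are local coordinates on the moduli space, so they satisfy no further equation.

## 1. Introduction

Honda [H1] (see also [H3]) studied two families of Moishezon twistor spaces on $4\mathbb{CP}^2$, called type II and type III, whose anticanonical map is a double covering of a scroll. He proved that the branch divisor has an equation $h_1h_2h_3h_4=Q^2$, with $h_i$ linear, $Q$ quadratic, and a certain discriminant of $Q$ equal to zero. He extended this form of equation to a family on $n\mathbb{CP}^2$ in [H4]. In [H5, Theorem 1.6] he extended it to every Moishezon twistor space whose half-anticanonical system is a pencil, apart from the generalized LeBrun spaces.

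These theorems prescribe the shape of the equation, but most equations of that shape do not come from twistor spaces. The same phenomenon appears in the thirteenth node of the branch quartic on $3\mathbb{CP}^2$ [KK], and in the six extra nodes for type I on $4\mathbb{CP}^2$ [H2]. On $3\mathbb{CP}^2$ with a Killing field, the exact condition was found in [H6]. The purpose of this article is to find and solve all the missing equations for types II and III, for every $n\ge4$.

The answer is expressed through a function
$$R(s)=s-\sum_{j=1}^r\frac{m_j}{s-b_j},\qquad m_j>0,\quad b_j\in\mathbb R,$$
where $r=3$ for type II and $r=2$ for type III. For example, on $4\mathbb{CP}^2$ the branch divisor of type III is
$$(xy-\sigma_2)^2+4\sigma_3\,(x+y-\sigma_1)=0.$$
Here $\sigma_j(\lambda)$ is the $j$-th elementary symmetric function of the values of $(s-p_1)(s-p_2)(s-p_3)/(s-b_1)$ at the three solutions of $R(s)=\lambda$, and the $p_i$ are real numbers.

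In Section 2 we construct a conic bundle on the general member of the pencil. In Section 3 we show that its singular fibers are parametrized by a rational curve, which yields $R$. In Section 4 we derive the equations for all $n$ (Theorem 4.1) and make them completely explicit on $4\mathbb{CP}^2$ (Theorem 4.3). In Section 5 we prove a local converse: every small change of the parameters is realized by a twistor space (Theorem 5.1). The numbers of effective parameters compare as follows.

| | type II | type III |
|---|---|---|
| equation of [H1], $n=4$ | 11 | 8 |
| Theorem 4.3, $n=4$ | 7 | 5 |
| Theorem 4.1, and the moduli space, any $n$ | $n+3$ | $n+1$ |

The numbers 7 and 5 are the dimensions of the moduli spaces computed in [H1, §6]. Thus the parameters of twistor spaces form an open set in our parameter space. We do not determine this open set, and we do not treat type I.

Several tools are borrowed. Toric models and periods of anticanonical pairs are due to Looijenga [L] and Gross–Hacking–Keel [GHK]; we follow [Fr]. Restriction of line bundles to the base cycle was used for twistor spaces in [HK]. The relation between the curve of lines of a del Pezzo fibration and its third cohomology goes back to Kanev [Ka]. Deformations of a twistor space together with a member of the pencil are used as in [H1, §6].

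**Notations.** $F$ is the natural square root of $-K_Z$. A bar denotes the action of the real structure on divisors and their classes. A class $\gamma$ is *real* if $\bar\gamma=\gamma$ and *imaginary* if $\bar\gamma=-\gamma$. We often use one letter for a curve and its strict transform, or for a class and its pullback.

## 2. The fundamental system of the twistor spaces

Let $Z$ be a Moishezon twistor space on $n\mathbb{CP}^2$, $n\ge4$, with $\dim|F|=1$. We recall the known structure of this pencil.

**Proposition 2.1** ([PP], [Kr]; see [HK, §3] and [H5, §1.2]).

(i) *A real irreducible member $S\in|F|$ is smooth, and is a blowup of $\mathbb{CP}^1\times\mathbb{CP}^1$ at $n$ conjugate pairs of points. The twistor lines in $S$ are the real fibers of one of the rulings.*

(ii) *The base locus is a cycle $C=C_1+\dots+C_k+\bar C_1+\dots+\bar C_k$ of smooth rational curves. On each smooth member, $C$ is the unique anticanonical curve and is big.*

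(iii) *There are exactly $k$ reducible members $S_i^++S_i^-$. The two components are smooth and conjugate. They meet transversally along the twistor line $L_i$ through the node $C_i\cap C_{i+1}$, where $C_{k+1}=\bar C_1$.*

Write $S_\lambda$ for the members, where $\lambda$ is a real coordinate. Let $\lambda_1,\dots,\lambda_k$ correspond to the reducible ones, with $\lambda_k=\infty$. The cycle $C$ is the intersection of any two members. So every member is smooth at the smooth points of $C$, and only one member is singular at a given node. Hence $S_\lambda$ is smooth along $C$ unless $\lambda$ is one of the $\lambda_i$.

From now on we assume that no real irreducible member has a non-trivial $\mathbb C^*$-action. This excludes the generalized LeBrun spaces, as in [H5]. Fix a real irreducible member $S$ and put $r=n+2-k$. Let $C^\perp\subset H^2(S,\mathbb Z)$ be the orthogonal complement of the components of $C$.

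**Lemma 2.2.** *We have $2\le r\le4$. Contracting conjugate pairs of components of $C$ turns $S$ into a surface $S_0$ of the following form. Take a real cycle $A+B+\bar A+\bar B$ on $\mathbb{CP}^1\times\mathbb{CP}^1$. Blow up $r-1$ smooth points of the cycle on $A$ (possibly infinitely near), one on $B$, and their conjugates.*

*Moreover, $C^\perp$ is negative definite, and the components of $C$ form a basis of a primitive non-degenerate sublattice.*

*Proof.* Since $C$ is big, its components span a class of positive square. So $C^\perp$ is negative definite. Also $k\ge2$, since $k=1$ would give $C_1^2=2-n$ and a negative semidefinite cycle.

The horizontal part of $C$ for the ruling in Proposition 2.1 (i) is a pair of disjoint conjugate sections. The rest of $C$ consists of two chains in conjugate fibers. Contract curves in the singular fibers in conjugate pairs, retaining an end component of each chain. This gives $\mathbb{CP}^1\times\mathbb{CP}^1$ with its toric boundary.

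Performing the blowups at nodes first, we see that $S$ comes from a toric surface $S_{\rm tor}$ by blowing up $r$ conjugate pairs of smooth boundary points. The real structure acts on the fan by $-1$. Let $e_j,\bar e_j$ be the total exceptional classes, lying over the components with primitive vectors $\pm v_j$. Let $f_j$ be the fiber class of the toric ruling which has these two components as sections. Then
$$\delta_j=f_j-e_j-\bar e_j\in C^\perp,\qquad \delta_j^2=-2,\qquad \delta_j\cdot\delta_l=|\det(v_j,v_l)|\quad(j\ne l).$$

Negative definiteness gives $|\det(v_j,v_l)|\le1$. It also rules out three different directions, for which the sum of three $\delta_j$ would have square zero. At least two directions occur, since otherwise $S$ has a $\mathbb C^*$-action. So there are exactly two, and they form a basis $v,v'$ of $\mathbb Z^2$. If they occur $a$ and $b$ times, negative definiteness says $ab<4$. Contracting $S_{\rm tor}$ to the surface with rays $\pm v,\pm v'$ gives $S_0$.

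Suppose that a rational combination of the components of $C$ is an integral class. Pushing it to $S_{\rm tor}$, we find a rational linear form $m$ such that the coefficient at each ray $u$ is congruent to $m(u)$ modulo $\mathbb Z$. Intersecting with the $e_j$ gives $m(v),m(v')\in\mathbb Z$. Hence all coefficients are integers. This proves independence and primitivity. Non-degeneracy follows from that of $C^\perp$. $\square$

**Definition 2.3.** $Z$ is of *type I, II* or *III* if $r=4,3$ or $2$ respectively, that is, if $k=n-2$, $n-1$ or $n$.

The spaces of types II and III in [H1] have these types, and the spaces in [H4] are of type II. In what follows $Z$ is of type II or III, so $k\ge3$.

Let $f,g$ be the classes of $B,A$ on $\mathbb{CP}^1\times\mathbb{CP}^1$. Number the exceptional classes so that $e_0$ lies over $B$ and $e_1,\dots,e_{r-1}$ lie over $A$. Then
$$\delta_0=g-e_0-\bar e_0,\qquad \delta_j=f-e_j-\bar e_j\quad(j\ge1).$$

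Blowing up the components of $C$ one after another gives a smooth threefold $\tilde Z$ and a morphism $\Pi:\tilde Z\to\mathbb{CP}^1$. Its general fibers are the $S_\lambda$. We have $b_3(Z)=0$ and the centers are rational curves, so
$$b_3(\tilde Z)=0.\tag{2.1}$$

Let $U\subset\mathbb{CP}^1$ be a real Zariski open set, avoiding the $\lambda_i$, over which $\Pi$ is smooth. We take $S$ over $U$. Since $\tilde Z$ is Moishezon, the generic fiber is a projective surface over $\mathbb K=\mathbb C(\lambda)$. The Galois action on its geometric Picard group is the monodromy action on $H^2(S,\mathbb Z)$.

**Lemma 2.4.** (i) *The restriction $H^2(Z,\mathbb Q)\to H^2(S,\mathbb Q)$ is injective, and its image contains all imaginary classes.*

(ii) *Let $I$ be the $\mathbb Q$-span of the imaginary classes and the components of $C$. Let $V$ be the space of real classes in $C^\perp\otimes\mathbb Q$. Then $H^2(S,\mathbb Q)=I\oplus V$ orthogonally, the $\delta_j$ are a basis of $V$, and $I$ is the space of monodromy invariants.*

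(iii) *After shrinking $U$, no $S_\lambda$ with $\lambda\in U$ contains a curve disjoint from $C$.*

*Proof.* The space $H^2(Z,\mathbb Q)$ is spanned by $F$ and by $H^2(n\mathbb{CP}^2,\mathbb Q)$. The latter restricts to imaginary classes. It does so injectively, because its intersection form is definite and $S\to n\mathbb{CP}^2$ has degree $\pm2$. The imaginary classes form an $n$-dimensional space, and $F|_S=C$ is real. This gives (i).

Clearly $V=I^\perp$. It is negative definite of dimension $n+2-k=r$, so it is complementary to $I$ and spanned by the $\delta_j$. By (i), $I$ is the image of $H^2(\tilde Z,\mathbb Q)$, so it is fixed by the monodromy. Conversely, a multiple of an invariant class is represented by a divisor over $\mathbb K$, and this divisor extends to $\tilde Z$. This gives (ii).

The curves disjoint from $C$ are $(-2)$-curves with classes in $C^\perp$, so they are finite in number. After shrinking $U$ they form a family over $U$. Their sum is monodromy invariant, and it is real for real $\lambda$. Its class therefore lies in $I\cap V=0$, so the sum is empty. $\square$

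For type II put $S_1=S_0$. For type III we have $k\ge4$, so $S\to S_0$ blows up a pair of nodes. Exchanging $B$ and $\bar B$ if necessary, we may assume these are $A\cap B$ and its conjugate. Let $S_1$ be the blowup of $S_0$ at this pair, with exceptional curves $G,\bar G$.

In both cases $S_1$ is a weak del Pezzo surface of degree two, and $S\to S_1$ only contracts components of $C$. The same contraction can be made on every fiber over $U$, and on the generic fiber. The following table fixes the notation for the next proposition.

| | type II | type III |
|---|---|---|
| cycle on $S_1$ | $A,B,\bar A,\bar B$ | $A,G,B,\bar A,\bar G,\bar B$ |
| self-intersections | $-2,-1,-2,-1$ | $-2,-1,-2,-2,-1,-2$ |
| class $\mathfrak c$ | $2f+g-e_0-\bar e_0-e_1-\bar e_2$ | $f+g-\bar e_0-\bar e_1$ |
| curve $A'$ | $\bar A$ | $B$ |
| fiber $t=\infty$ | $B+X$ | $G+X$ |
| fiber $t=0$ | $\bar B+X'$ | $\bar A+2\bar G+\bar B$ |

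**Proposition 2.5.** *For $\lambda\in U$ the class $\mathfrak c$ defines a conic bundle $t:S_1\to\mathbb{CP}^1$, which is defined over $\mathbb K$. The curves $A,A'$ are sections. Two of the fibers are as in the table, where $X,X'$ are $(-1)$-curves not in the cycle.*

*There are exactly $r+1$ other singular fibers. Each consists of a $(-1)$-curve $\epsilon_j$ meeting $A$ and a $(-1)$-curve meeting $A'$, for $0\le j\le r$. The differences $\epsilon_j-\epsilon_0$ form a basis of $V$.*

*Proof.* We have $\mathfrak c^2=0$ and $-K_{S_1}\cdot\mathfrak c=2$. The class $\mathfrak c$ has degree one on $A,A'$ and degree zero on the other components of the cycle. By Lemma 2.4 (iii), all $(-2)$-curves belong to the cycle. So $\mathfrak c$ is nef and defines a conic bundle. Also $\mathfrak c\cdot\delta_j=0$ for all $j$, so $\mathfrak c$ is monodromy invariant.

A singular fiber containing no $(-2)$-curve is a pair of $(-1)$-curves, each meeting the cycle once. This gives the two fibers in the table. They are distinguished by components of $C$, so $t$ can be taken over $\mathbb K$. Since $b_2(S_1)=8$, there remain four singular fibers for type II and three for type III.

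Both $V$ and the span of the $\epsilon_j-\epsilon_0$ are $r$-dimensional subspaces of $(C^\perp\otimes\mathbb Q)\cap\mathfrak c^\perp$. The lattice $C^\perp$ has rank $2r-2$. For $r=3$ it contains $e_1-e_2$, which is not orthogonal to $\mathfrak c$. So this intersection has dimension $r$ in both cases, and the two subspaces agree. $\square$

## 3. Analysis of the spectral curve

### 3.1. Periods

Orient the cycle $C\subset Z$, and choose a smooth point on each component, compatibly with conjugation. Give each component the coordinate with values $0,1,\infty$ at its first node, the chosen point and its second node. There is a homomorphism $\operatorname{Pic}(C)\to\mathbb C^*$ which sends $\mathcal O_C(p)$ to the coordinate of the smooth point $p$ [Fr, §1].

For a class $\gamma$ on $S_\lambda$, let $\wp(\gamma)$ be the image of the restriction to $C$ of the corresponding line bundle. Continuing $\gamma$ along $U$ makes $\wp(\gamma)$ an algebraic function of $\lambda$. For real $\lambda$ we have $\wp(\bar\gamma)=\overline{\wp(\gamma)}$.

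**Lemma 3.1.** *All zeros and poles of $\wp(\gamma)$ lie over $\lambda_1,\dots,\lambda_k$. If $\gamma$ is imaginary, then $\wp(\gamma)$ is a constant of modulus one.*

*Proof.* Take a smooth finite covering $\Gamma\to\mathbb{CP}^1$ over whose function field $\gamma$ is represented by a divisor. Take the closure of this divisor in the pulled back pencil, which is a hypersurface in $Z\times\Gamma$. If $q\in\Gamma$ lies over none of the $\lambda_i$, this hypersurface is smooth along $C\times\{q\}$. The closure is Cartier there, and it gives a holomorphic family of line bundles on $C$ near $q$. So $\wp(\gamma)$ is holomorphic and non-zero at $q$.

If $\gamma$ is imaginary, a multiple of it comes from a line bundle on $Z$, by Lemma 2.4 (i) and $H^2(\mathcal O_Z)=0$. So $\wp(\gamma)$ is constant. Finally $\overline{\wp(\gamma)}=\wp(\bar\gamma)=\wp(\gamma)^{-1}$. $\square$

### 3.2. Rationality

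The curves $\epsilon_0,\dots,\epsilon_r$ form an unramified covering $\Sigma^\circ\to U$ of degree $r+1$. We call its smooth completion $R:\Sigma\to\mathbb{CP}^1$ the *spectral curve*.

**Proposition 3.2.** *The curve $\Sigma$ is connected and rational. Given any point over $\lambda=\infty$, there is a coordinate $s$ with its pole at this point such that*
$$R(s)=s-\sum_{j=1}^r\frac{m_j}{s-b_j},\qquad m_j>0,\quad b_j\in\mathbb R\text{ distinct}.\tag{3.1}$$
*In particular, each real $\lambda$ has $r+1$ distinct real preimages.*

*Proof.* By Proposition 2.5, the direct image of $\mathbb Q$ from $\Sigma^\circ$ is the local system $\mathbb Q\oplus V$. Since $V$ has no invariants, $\Sigma$ is connected.

The fibers over $U$ have no odd cohomology. So the Leray spectral sequences identify the natural map
$$H^1_c(U,R^2\Pi_*\mathbb Q)\longrightarrow H^1(U,R^2\Pi_*\mathbb Q)$$
with $H^3_c(\Pi^{-1}U)\to H^3(\Pi^{-1}U)$. The latter factors through $H^3(\tilde Z)$, so it vanishes by (2.1). Hence $H^1_c(U,V)\to H^1(U,V)$ vanishes, because $V$ is a direct summand. The corresponding map for $\mathbb Q$ factors through $H^1(\mathbb{CP}^1)=0$. Therefore $H^1_c(\Sigma^\circ)\to H^1(\Sigma^\circ)$ is zero. Its image is $H^1(\Sigma)$, so $\Sigma$ has genus zero.

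Projecting the $\epsilon_j$ orthogonally to $V$ embeds $\Sigma^\circ$ in the total space of the local system $V$. Conjugation acts on this total space, and it is the identity over real $\lambda$. Thus it preserves $\Sigma^\circ$ and fixes all its points over real $\lambda$.

So $R$ is a real rational function, and the preimage of the real circle is the real circle. It therefore maps the upper half-plane into one half-plane. Such a function has only simple real poles. If one pole is at infinity, the other residues all have the sign opposite to the leading coefficient. A real affine change of $s$ gives (3.1). $\square$

### 3.3. The reducible members

Choose the orientation of $C$ and the normalization of $t$ so that $t|_A$ is the coordinate of Section 3.1. Then the value of $t$ on $\epsilon_j$ is $\wp(\epsilon_j)$. These values define a rational function $\phi$ on $\Sigma$.

**Proposition 3.3.** *After multiplying $t$ by a constant,*
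$$\phi(s)=\prod_p(s-p)^{\mu(p)},\qquad \mu(p)\in\mathbb Z,\tag{3.2}$$
*where $p$ runs through the finite points of $R^{-1}\{\lambda_1,\dots,\lambda_k\}$. For each $i$, the orders of $\phi$ at the $r+1$ points over $\lambda_i$ are not all equal.*

*Proof.* The formula follows from Lemma 3.1.

Since $R$ is unramified over $\lambda_i$, the local monodromy there is trivial. So $\nu(\gamma)=\operatorname{ord}_{\lambda_i}\wp(\gamma)$ is a homomorphism $H^2(S,\mathbb Z)\to\mathbb Z$. By unimodularity, $\nu(\gamma)=N\cdot\gamma$ for an integral class $N$.

Suppose that the orders are all equal. Then $\nu$ vanishes on $V$. It also vanishes on imaginary classes, by Lemma 3.1. Hence $N=\sum x_l(C_l+\bar C_l)$, and the $x_l$ are integers by Lemma 2.2. Consequently $\nu$ is even on the class of any twistor line in a nearby member. We show that this is false.

At the node $q=C_i\cap C_{i+1}$, take coordinates in which $u_1u_2=0$ is the reducible member, $u_3=0$ is another member, and $C_i$ is the $u_1$-axis. Then $u_1u_2/u_3$ is a local parameter of the pencil at $\lambda_i$. The twistor line $L(z)$ through $(z,0,0)$ meets $C$ twice, so it lies in a real member.

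The normal bundle of $L_i$ is the sum of its normal bundles in $S_i^+$ and $S_i^-$. Both have degree one, and conjugation exchanges them. So, to first order, $L(z)$ is given by the normal section $(z\psi,\bar z\bar\psi)$, where $\psi(q)=1$ and $\psi(\bar q)=0$. The section $\bar\psi$ vanishes only at $q$. Evaluating at another point of $L_i$, we find that on $L(z)$
$$u_1u_2/u_3=c|z|^2+O(|z|^3),\qquad c\ne0.$$

On the other hand, $L(z)$ cuts out on $C$ the point $z$ and its conjugate. So $\wp(L(z))$ is comparable to $|z|^{\pm2}$. Thus $\nu(L(z))=\pm1$, a contradiction. $\square$

## 4. Defining equations of the branch divisors

### 4.1. The case of arbitrary $n$

For $R$ and $\phi$ as in (3.1) and (3.2), define $\sigma_j\in\mathbb R(\lambda)$ by
$$\Delta(t):=\prod_{R(s)=\lambda}\bigl(t-\phi(s)\bigr)=t^{r+1}-\sigma_1t^r+\sigma_2t^{r-1}-\cdots.\tag{4.1}$$

**Theorem 4.1.** *Let $Z$ be of type II or III on $n\mathbb{CP}^2$, $n\ge4$. There are $R$ and $\phi$ as in (3.1) and (3.2) such that $Z$ is bimeromorphic, over the $\lambda$-line, to the double covering of $(\lambda,x,y)$-space branched along the following surface.*

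(i) *For type II,*
$$\bigl(xy+(\omega+\bar\omega)\rho-\sigma_2\bigr)^2=4\,(x+y-\sigma_1)\bigl(\rho\,(\bar\omega x+\omega y)-\sigma_3\bigr),\tag{4.2}$$
*where $\omega$ is a constant of modulus one and $\rho\in\mathbb R(\lambda)$ satisfies $\rho^2=\sigma_4$.*

(ii) *For type III,*
$$(xy-\sigma_2)^2=-4\sigma_3\,(x+y-\sigma_1).\tag{4.3}$$

*On a general member of $|F|$, the covering map is the anticanonical map of $S_1$.*

**Remark 4.2.** Multiplying $\phi,x,y$ by a common function of $\lambda$ preserves these equations. With a suitable polynomial factor, the $\sigma_j$, $\rho$ and $\sigma_3/\rho$ all become polynomials. The equations then take the form $h_1h_2h_3h_4=Q^2$ on a scroll. So for these two types the theorem recovers the form in [H5], and it determines the coefficients.

*Proof of Theorem 4.1.* We work on $S_1$ over $\mathbb K$. Each of the following chains is a fiber of a ruling, so there are functions $x,y$ over $\mathbb K$ with these polar divisors.

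| | poles of $x$ | poles of $y$ |
|---|---|---|
| type II | $B+\bar A+\bar B$ | $B+A+\bar B$ |
| type III | $G+B+\bar A+\bar G$ | $G+A+\bar B+\bar G$ |

The functions $1,x,y$ form a basis of $H^0(-K_{S_1})$. Reading off the poles on $A$ and $A'$, we can make affine changes of $x$ and $y$ so that
$$x|_A=t+\alpha/t,\qquad y|_{A'}=t+\beta/t.$$
Here $\alpha,\beta\in\mathbb K^*$ for type II, and $\alpha=\beta=0$ for type III.

On a general fiber of $t$, the function $x-t-\alpha/t$ has a simple pole on $A'$ and a zero on $A$. The function $y-t-\beta/t$ has the opposite divisor. Their product is therefore a function $\Xi(t)$, regular for $t\ne0,\infty$. It vanishes at the values $\phi(s)$, because $x$ has no pole on $\epsilon_j$ and so is constant there.

Since $x,y$ are regular along $X$, we have $\Xi=t^2+O(t)$ at infinity. For type II the same argument along $X'$ gives $\Xi=\alpha\beta t^{-2}+O(t^{-1})$ at zero. For type III, the orders along $\bar A$ show that $\Xi$ has at most a simple pole at zero. Counting zeros, we obtain
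$$(x-t-\alpha/t)(y-t-\beta/t)=t^{1-r}\Delta(t),$$
and $\alpha\beta=\sigma_4$ for type II. Expanding gives
$$Q=tH+H'/t,\tag{4.4}$$
where
$$Q=xy+\alpha+\beta-\sigma_2,\qquad H=x+y-\sigma_1,\qquad H'=\beta x+\alpha y-\sigma_3.$$

The functions $x$ and $t$ generate the function field. So $Z$ is bimeromorphic to $w^2=Q^2-4HH'$, with $w=tH-H'/t$. This proves (ii).

For (i) it remains to find $\alpha$ and $\beta$. By (4.4), $H$ vanishes on $X$ and $H'$ vanishes on $X'$. The polar divisor of $H$ is the whole cycle. So its zero divisor is $X+X^*$, where $X^*$ has class $-K_{S_1}-X$ and contains no component of the cycle.

Both $X^*$ and $X'$ meet the cycle once, on $\bar B$. The function $x/y$ is a coordinate on $\bar B$ with its zero and pole at the nodes. At the two intersection points it equals $-1$ and $-\alpha/\beta$. Hence
$$\alpha/\beta=\wp(X'-X^*)^{\pm1}.$$
From $\mathfrak c+\bar{\mathfrak c}=-K_{S_1}+B+\bar B$ we get $X'-X^*=\mathfrak c-\bar{\mathfrak c}$, which is imaginary. By Lemma 3.1, $\alpha/\beta=\omega^2$ for a constant $\omega$ of modulus one. Thus $\alpha=\omega\rho$ and $\beta=\bar\omega\rho$, with $\rho\in\mathbb K$ and $\rho^2=\sigma_4$.

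Finally we check that $\rho$ is real. The classes $\delta_1,\delta_2$ are orthogonal of square $-2$, and they are integral combinations of the $\epsilon_j$ with coefficient sum zero. After renumbering, $\delta_1=\epsilon_0-\epsilon_1$ and $\delta_2=\epsilon_2-\epsilon_3$. Also $\delta_1+\delta_2=\gamma+\bar\gamma$ for $\gamma=f-e_1-\bar e_2$. So for real $\lambda\in U$, the real roots $t_j$ of $\Delta$ satisfy
$$t_0t_2/(t_1t_3)=|\wp(\gamma)|^2>0.$$
Hence $\sigma_4>0$, and $\rho$ is real. $\square$

### 4.2. The case of $4\mathbb{CP}^2$

For the spaces of [H1] we can identify the covering with the anticanonical map and find the exponents in (3.2).

**Theorem 4.3.** *Let $Z$ be a Moishezon twistor space on $4\mathbb{CP}^2$ of type II or III whose anticanonical map has degree two. There are coordinates on $\mathbb{CP}^4$ in which the image is the closure of $\{(1:\lambda:\lambda^2:x:y)\}$ and the branch divisor is as follows.*

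(i) *For type II it is (4.2), with*
$$\phi(s)=\frac{(s-p_1)(s-p_1')(s-p_2)(s-p_2')}{(s-b_1)(s-b_2)},\qquad R(p_i)=R(p_i')=\lambda_i,\quad p_i\neq p_i'.$$

(ii) *For type III it is (4.3), with*
$$\phi(s)=\frac{(s-p_1)(s-p_2)(s-p_3)}{s-b_1},\qquad R(p_i)=\lambda_i.$$

*Proof.* Put $P=\prod_{i<k}(\lambda-\lambda_i)$. We use [H1, Theorem 5.3] in the form proved there, before the coordinates on the conic are normalized. On the scroll $(1:\lambda:\lambda^2:x':y')$, the branch divisor is
$$Q'^2=P\ell\ell'\quad\text{(type II)},\qquad Q'^2=P\ell\quad\text{(type III)}.$$
Here $\ell,\ell'$ are linear forms, and $Q'$ is a quadratic form which is degenerate on the plane over $\lambda=\infty$.

We need two further facts from [H1].

- On a general member, the map is given by $|-K_{S_1}|$. The branch quartic meets the line at infinity only at two singular points [H1, Propositions 2.3 and 2.4].
- Use the blowdown of [H1, §3] to define $S_0$. The curves found there over $\ell=0$ and $\ell'=0$ then have the classes $X$ and $\bar X'$. So these lines are $H=0$ and $H'=0$.

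After a projective transformation of the scroll, we may therefore assume that $Q'=x'y'+q(\lambda)$ and that $\ell-x'-y'$ depends only on $\lambda$. The degeneracy of $Q'$ means $\deg q\le3$.

Both $x$ and $x'$ parametrize the lines through one of the two singular points, and likewise $y$ and $y'$ for the other. Since $\ell=0$ is the line $H=0$, we get $x'=ax+b$ and $y'=ay+b'$ with $a,b,b'\in\mathbb K$. Replacing $\phi,x,y$ by $a\phi,ax,ay$, we may assume $a=1$.

The two quartic polynomials now agree, so $(Q'-Q)(Q'+Q)$ is a $\mathbb K$-multiple of $HH'$. The leading term of $Q'+Q$ is $2xy$, whereas the quadratic part of $HH'$ is divisible by $x+y$. Hence $Q'=Q$ and $b=b'=0$.

Comparing coefficients, we find that the $\sigma_j$ are polynomials with $\deg\sigma_1\le2$ and $\deg\sigma_2\le3$. Moreover:

- for type II, $\rho$ is a non-zero constant times $P$, the polynomial $P$ divides $\sigma_3$, and $\deg\sigma_3\le4$;
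- for type III, $\sigma_3$ is a non-zero constant times $P$.

So $\phi$ has no pole over finite $\lambda$, and its zeros there lie over the roots of $P$. After a constant rescaling it again has the form (3.2).

Recall that $R$ is unramified over each $\lambda_i$. For type III, $\phi$ thus has one simple zero over each finite $\lambda_i$. For type II its total order there is two. A double zero at one point would give $\sigma_3(\lambda_i)\ne0$, so there are two simple zeros.

Let $d_0\ge\dots\ge d_r$ be the pole orders of $\phi$ at the points over $\infty$. They are integers. By the Newton polygon of $\Delta$, their partial sums are at most $2,3,4,4$ for type II and $2,3,3$ for type III, with equality in the last place. The only solutions are $(2,1,1,0)$, $(2,1,0)$, and those with all $d_j=1$. The last possibility is excluded by Proposition 3.3, since the factor $a$ shifts all $d_j$ equally. Taking the double pole as $s=\infty$ gives the formulas. $\square$

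**Remark 4.4.** The proof shows that the equations of [H1] amount to (4.2) and (4.3) with arbitrary polynomial coefficients subject to the stated degree and divisibility conditions. These have $14$ and $11$ parameters. Affine changes of $\lambda$ and the scaling of $(x,y)$ remove three, leaving $11$ and $8$. In Theorem 4.3 the parameters, modulo affine changes of $\lambda$, number $7$ and $5$. So the theorem finds four and three further conditions and solves them.

## 5. Coordinates on the moduli spaces

Normalize $\lambda_1=0$, $\lambda_2=1$, $\lambda_k=\infty$. Once the exponents $\mu(p)$ are fixed, the equation in Theorem 4.1 depends on
$$\mathbf p=(m_1,\dots,m_r,\ b_1,\dots,b_r,\ \lambda_3,\dots,\lambda_{k-1},\ \omega),$$
where $\omega$ is omitted for type III. The number of these real parameters is
$$d=2r+(k-3)+(r-2)=n+2r-3.$$
This is $n+3$ for type II and $n+1$ for type III. Write $S=S_{\lambda_*}$, with $\lambda_*\in U$ real.

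**Theorem 5.1.** *The Kuranishi space of locally trivial deformations of $(Z,S,C)$ is smooth. Its real locus $T$ parametrizes twistor spaces of the same type as $Z$, with the same exponents. Near the origin, $(\mathbf p,\lambda_*)$ is a homeomorphism from $T$ onto an open subset of a $(d+1)$-dimensional parameter space.*

*In particular, every real parameter sufficiently close to that of $Z$ gives, by (4.2) or (4.3), the branch divisor of a twistor space.*

We first compute the deformation space.

**Lemma 5.2.** *Let $\mathcal T$ be the sheaf of vector fields on $Z$ tangent to $S$ and $C$. Then $H^0(\mathcal T)=H^2(\mathcal T)=0$ and $h^1(\mathcal T)=d+1$. Also $H^1(\Omega_Z^2)=0$.*

*Proof.* The Hodge decomposition holds on the Moishezon manifold $Z$. Since $b_3(Z)=0$ and $Z$ has no holomorphic forms of positive degree, we have
$$H^1(\Omega^2_Z)=0,\qquad H^1(\Omega_Z^1)=H^2(Z,\mathbb C),\qquad \chi(\Omega^1_Z)=-(n+1).$$

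Consider the sequence
$$0\to\Theta_Z(-S)\to\mathcal T\to\Theta_S(-\log C)\to0.$$
The last sheaf is isomorphic to $\Omega^1_S(\log C)$. As the components of $C$ are independent, its only cohomology is $H^1$, of dimension $2r-2$ [Fr, §3].

A vector field on $Z$ fixes the $k\ge3$ reducible members, so it is tangent to all members and to $C$. Hence $H^0(\Theta_Z)=0$.

By Serre duality, $H^q(\Theta_Z(-S))$ is dual to $H^{3-q}(\Omega^1_Z(-S))$. The sequence
$$0\to K_S\to\Omega^1_Z|_S\to\Omega^1_S\to0$$
gives $H^0(\Omega^1_Z|_S)=0$. So $H^1(\Omega_Z^1(-S))$ embeds in the kernel of $H^1(\Omega^1_Z)\to H^1(\Omega^1_S)$. This kernel is zero by Lemma 2.4 (i). Also $H^0(\Omega_Z^1(-S))=0$, and
$$\chi(\Omega_Z^1(-S))=-(n+1)+(2n+2)-1=n.$$
Thus the only cohomology of $\Theta_Z(-S)$ is $H^1$, of dimension $n$. We conclude that $h^1(\mathcal T)=n+2r-2=d+1$ and $H^0(\mathcal T)=H^2(\mathcal T)=0$. $\square$

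*Proof of Theorem 5.1.* By the lemma, the Kuranishi family is universal and has a smooth base. So it carries a real structure, and $\dim T=d+1$. The fibers $Z_\tau$, $\tau\in T$, are twistor spaces [DF].

The sequence $0\to\mathcal O\to F\to-K_{S_\tau}\to0$ and semicontinuity give $\dim|F|=1$ on $Z_\tau$, with base cycle $C_\tau$. On smooth members its intersection matrix is unchanged. So $C_\tau$ is big, which makes $Z_\tau$ Moishezon [HK, §3]. Its components are independent, which excludes $\mathbb C^*$-actions. Thus the type is preserved.

We show that $(\mathbf p,\lambda_*)$ is continuous and locally injective. Invariance of domain then completes the proof.

*Continuity.* The points $\lambda_i$ and the periods vary continuously, hence so does $\omega$. Choose small disjoint discs around the points of $\mathbb{CP}^1\setminus U$. For small $\tau$, the coverings $\Sigma_\tau$ and $\Sigma$ are identified outside these discs.

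Both curves are spheres by Proposition 3.2. Comparing Euler numbers, we see that the part of $\Sigma_\tau$ over each disc is a union of discs. In particular it is unramified over the discs around the $\lambda_i$. The exponents are winding numbers of $\phi$ along the boundary circles, so they are constant.

As $\tau\to0$ the discs may be shrunk. The coordinates $s_\tau$ of (3.1) then become univalent functions on domains exhausting the complement of a finite set in $\Sigma$. They have the expansion $s+O(1/s)$ at infinity, so they form a normal family. Every limit extends to an automorphism of the sphere with the same expansion, and hence equals $s$. Therefore $m_j$ and $b_j$ are continuous at the origin. The same argument applies at every point of $T$ near the origin.

*Local injectivity.* Fix another real value $\lambda'\in U$ and put $S'=S_{\lambda'}$. Let $\Psi$ be the smooth map on $T$ which records the following data.

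(a) The periods, on $S$ and on $S'$, of the classes $\epsilon_j-\epsilon_0$, and of $\mathfrak c-\bar{\mathfrak c}$ for type II. These classes span $C^\perp\otimes\mathbb Q$.

(b) The ratios $\wp(E)(\lambda_*)/\wp(E)(\lambda')$, for all components $E$ of $C$.

The data (a) are ratios of values of $\phi$, together with $\omega^{\pm2}$. In (b), $\wp(E)$ is a rational function of $\lambda$. Its zeros and poles are among the $\lambda_i$, with orders independent of $\tau$. Hence $\Psi$ is locally determined by $(\mathbf p,\lambda_*)$. It suffices to show that $\Psi$ is an immersion.

Take a first order deformation in the kernel of $d\Psi$. It induces deformations of $S$ and $S'$ which meet along the deformation of $C$. The differential of the period map
$$H^1(\Theta_S(-\log C))\to\operatorname{Hom}(C^\perp,\mathbb C)$$
is an isomorphism [Fr, Theorem 3.16]. So by (a), the deformations of $(S,C)$ and $(S',C)$ are trivial.

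The two trivializations differ on $C$ by a vector field. In the coordinates of Section 3.1, it is $c_{E'}$ times the Euler field on each component $E'$. Up to sign, the logarithmic derivative of the ratio (b) for $E$ is
$$\sum_{E'}(E\cdot E')\,c_{E'}.$$
The intersection matrix is non-degenerate by Lemma 2.2, so all $c_{E'}$ vanish. The trivializations therefore glue to one of the divisor $D=S+S'$.

First order deformations of $Z$ in which $D$ is held fixed are classified by $H^1(\Theta_Z(-D))$. Since $D$ is anticanonical, this group is $H^1(\Omega^2_Z)=0$. Hence the deformation of $(Z,D)$, and with it that of $(Z,S,C)$, is trivial. Thus $d\Psi$ is injective. $\square$
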